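# A tensor product on almost all Pythagorean representations of finite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brothier and Wijesena constructed tensor categories of representations of the Cuntz algebra $\mathcal O_2$ and of Thompson's groups $F,T,V$. In each Pythagorean dimension $d\ge2$, their categories occupy a null subset of the moduli space. We extend their rigid tensor structure to an open dense subset of full measure, for every $\mathcal O_n$, and identify the result with a category of representations of a free group. The fusion rules extend to all representations of finite Pythagorean dimension, and our category is the largest on which they are rigid and multiply dimensions. We also find a class that is closed under the original product, symmetric in the generators, and contains the rigid class of their main theorem. Brothier and Wijesena left the existence of such a class open.

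## 1. Introduction

### Setting

Fix $n\ge2$. A *tuple* is a family $X=(X_1,\dots,X_n)$ of operators, its *legs*, on a finite-dimensional Hilbert space $H_X$. A morphism $\theta:X\to Y$ is a linear map with $\theta X_i=Y_i\theta$ for all $i$. It is not required to intertwine adjoints. A tuple is *irreducible* if $H_X\neq0$ and it has no nontrivial invariant subspace. Operations are taken leg by leg, so $(X\otimes Y)_i=X_i\otimes Y_i$.

A *P-module* is a tuple $A$ with $\sum_iA_i^*A_i=1$. It is *full* if it is an orthogonal sum of irreducible P-modules. Its *Pythagorean dimension* is then $\dim_PA=\dim H_A$. Let $\mathscr F$ be the category of full P-modules.

Every P-module $A$ dilates to a representation $\Pi(A)$ of $\mathcal O_n$. For $n=2$ this restricts to unitary representations of $F\subset T\subset V$ [BJ]. We use the following two results, and only for Corollary D.

* **(R1)** $\Pi$ is an equivalence from $\mathscr F$ to the category of representations of $\mathcal O_n$ of finite Pythagorean dimension ([BW1] for $n=2$, [BSW] in general; see also [BJKW]).
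* **(R2)** For $n=2$, the functors $\Pi|_T$ and $\Pi|_V$ are fully faithful on $\mathscr F$. The functor $\Pi|_F$ is fully faithful on the full modules having no one-dimensional submodule $(z,0)$ or $(0,z)$ ([BW1], as restated in [BW2, Theorem 2.17]).

For a tuple $X$ put
$$K_X=\Big(\sum_iX_i^*X_i\Big)^{1/2},\qquad \mathsf P(X)=XK_X^{-1}\quad\text{if $K_X$ is invertible.}$$
Then $\mathsf P(X)$ is a P-module. The product of [BW2] is $A\boxtimes B=\mathsf P(A\otimes B)$, with unit $\mathbf 1=n^{-1/2}(1,\dots,1)$.

### Previous results

Let $n=2$. Let $\mathscr M$ be the class of P-modules with $A_1$ normal and $A_2$ invertible, and let $\mathscr N\subset\mathscr M$ be the subclass where $A_1$ is also invertible. The main theorem of Brothier and Wijesena [BW2] states:

* $\mathscr M$ and $\mathscr N$ consist of full modules and are closed under $\boxtimes$;
* $(\mathscr M,\boxtimes)$ is symmetric monoidal, with multiplicative $\dim_P$;
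* $(\mathscr N,\boxtimes)$ is a rigid pivotal unitary tensor category with quantum dimension $\dim_P$.

They also obtain a tensor category $(\mathscr K,\boxtimes)$ [BW2, §3.4]. Its objects are the sums of *generalised permutation modules* $A_ie_k=a_{ik}e_{k+1}$, where $k\in\mathbb Z/r$ and all $a_{ik}\neq0$. I know of no later enlargement of these categories.

These classes are small. The irreducible P-modules of dimension $d$ form a moduli space of dimension $2d^2+1$ [BW1]. Those in $\mathscr M\cup\mathscr K$ form a subset of dimension at most $d^2+d+1$ (see §4). The authors note that their classes may not be optimal, and that they found no suitable class containing them that is symmetric in the two legs [BW2, Remark 2.15].

### New results

Let $\mathscr I$ be the category of **all** full P-modules with invertible legs. No normality is assumed.

**Theorem A.** There is a product $A\circledast B$ on $\mathscr I$, acting on $H_A\otimes H_B$, with the following properties.

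1. $(\mathscr I,\circledast,\mathbf 1)$ is a rigid, symmetric, pivotal, unitary tensor category. The tensor product of morphisms and all constraints are those of Hilbert spaces. The Pythagorean dimension is multiplicative and equals the quantum dimension. The product commutes with permutations of the legs.
2. As a symmetric tensor category, $\mathscr I$ is equivalent to the category of finite-dimensional completely reducible representations $\sigma$ of the free group on $x_1,\dots,x_n$, not necessarily unitary, such that $|\det\sigma(x_1\cdots x_n)|=1$ on each irreducible summand.
3. For each $d$, the irreducible members of $\mathscr I$ form an open dense subset of full measure in the manifold $\mathrm{Mod}_d$ of P-modules on $\mathbb C^d$.
4. $A\circledast B=A\boxtimes B$ whenever $A,B$ both lie in $\mathscr N$, or both lie in $\mathscr K$.

Thus both rigid categories of [BW2] are tensor subcategories of $\mathscr I$. The product has to differ from $\boxtimes$ somewhere, because $\mathscr I$ is not closed under $\boxtimes$ (Example 2).

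The next theorem enlarges both $\mathscr M$ and $\mathscr N$ without changing the product. Call a tuple $X$ *admissible* if every $X_i$ is normal, the operators $|X_i|$ commute with each other, and $X_n$ is invertible. Put
$$\mathscr S_0=\{\mathsf P(X):X\text{ admissible}\},$$
and let $\mathscr S\subset\mathscr S_0$ be the subclass with all legs invertible.

**Theorem B.**

1. $\mathscr S_0$ and $\mathscr S$ consist of full modules and are closed under $\boxtimes$, direct sums and submodules. The category $(\mathscr S_0,\boxtimes)$ is symmetric monoidal, with multiplicative $\dim_P$.
2. On $\mathscr S$ we have $\boxtimes=\circledast$. The category $\mathscr S$ is a rigid tensor subcategory of $\mathscr I$, invariant under permutations of the legs.
3. For $n=2$ we have $\mathscr M\subsetneq\mathscr S_0$ and $\mathscr N\subsetneq\mathscr S$.

This settles the symmetry question. The class $\mathscr S$ is symmetric and contains $\mathscr N$. No symmetric $\boxtimes$-closed class contains $\mathscr M$, since $(0,1)\boxtimes(1,0)$ is undefined.

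Finally we drop invertibility. Let $\mathcal R$ be the free abelian group on the classes of all irreducible P-modules, so that each full module $A$ has a class $[A]\in\mathcal R$. Let $\mathscr I_0\subset\mathscr F$ consist of the modules with $A_n$ invertible.

**Theorem C.** The group $\mathcal R$ has a commutative ring structure with unit $[\mathbf 1]$ and nonnegative structure constants, with the following properties.

1. It induces the fusion rules of $(\mathscr I,\circledast)$ and of $(\mathscr S_0,\boxtimes)$.
2. If $A,B\in\mathscr I_0$ are irreducible modules on $\mathbb C^d,\mathbb C^e$, then $[A][B]$ is the class of a member of $\mathscr I_0$ of dimension $de$. As a point of $\mathrm{Mod}_{de}/U(de)$, it depends continuously on $(A,B)$. Hence these are the only fusion rules on $\mathscr I_0$ that extend those of $\circledast$ continuously.

Let $\mathscr C\subset\mathscr F$ be a full subcategory containing $\mathbf 1$ and closed under isomorphisms, sums and summands. Suppose it has a $\mathbb C$-linear monoidal structure $\odot$ with $[A\odot B]=[A][B]$.

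3. If $\mathscr C$ is rigid and $\dim_P$ is multiplicative on it, then $\mathscr C\subset\mathscr I$.
4. There is a two-dimensional module in $\mathscr I_0$ that lies in no such $\mathscr C$, rigid or not.

The maximality in Theorem C is relative to the ring $\mathcal R$. We do not claim that $\mathscr S$ is maximal for $\boxtimes$.

**Corollary D.** The representations $\Pi(A)$ with $A\in\mathscr I$, together with all their intertwiners, form a rigid symmetric unitary tensor category with quantum dimension $\dim_P$. This holds for $\mathcal O_n$ and, when $n=2$, for each of $F,T,V$. For $\mathcal O_n$, $T$ and $V$, the class $\mathscr S_0$ likewise gives a symmetric monoidal category.

### Method and credit

An irreducible P-module $A$ has a stationary matrix $\rho$, unique up to scale. The main idea is to tensor the tuples $A\rho^{1/2}$, regarded up to similarity, in place of the modules $A$.

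The tools in §2 are classical:

* Perron–Frobenius theory for completely positive maps [EH, BJKW];
* the Kempf–Ness theorem for tuples of matrices [KN, Ki];
* a discrete form of Corlette's harmonic metrics [Co]; see [IN] for discrete harmonic maps.

Using harmonic metrics to handle tensor products follows Simpson [Si], and recovers Chevalley's semisimplicity theorem in our setting. The tuple $A\rho^{1/2}$ is familiar as the centre tensor of a matrix product state. We prove the forms of these tools that we need.

## 2. Three normal forms

A subspace is *reducing* if it and its orthogonal complement are both invariant.

**Lemma 1.** Consider a class of tuples, closed under orthogonal sums, in which every invariant subspace is reducing. Then each member is an orthogonal sum of irreducible tuples. Every morphism between members intertwines the adjoints of the legs. In particular, adjoints of morphisms are morphisms, and isomorphic members are unitarily equivalent.

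*Proof.* The first claim follows by induction on the dimension. The graph of a morphism $X\to Y$ is invariant under $X\oplus Y$, hence under each $X_i^*\oplus Y_i^*$. This gives the second claim. For the last claim, take the polar decomposition of an isomorphism. ∎

For a P-module $A$, define
$$\Phi(x)=\sum_iA_i^*xA_i,\qquad \Psi(x)=\sum_iA_ixA_i^*.$$
These maps are adjoint for the trace inner product. A *stationary matrix* is a positive definite $\rho$ with $\Psi(\rho)=\rho$. It satisfies $\operatorname{tr}\big(\rho(\Phi(x)-x)\big)=0$ for all $x$.

**Lemma 2.** A P-module $A$ is full if and only if it has a stationary matrix $\rho$. In that case every invariant subspace is reducing, and the fixed space of $\Psi$ is $\operatorname{End}(A)\rho$.

*Proof.* The map $\Psi$ preserves the compact convex set of positive semidefinite matrices of trace one, so it fixes one of them, say $\rho$. Since $A_i\rho A_i^*\le\rho$, the range of $\rho$ is invariant. If $A$ is irreducible, $\rho$ is therefore positive definite. Taking direct sums gives a stationary matrix for every full module.

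Conversely, let $\rho$ be stationary. Let $p$ be the projection onto an invariant subspace, and put $q=1-p$. From $qA_i=qA_iq$ we get
$$q-\Phi(q)=\sum_i(pA_iq)^*(pA_iq).$$
Pairing with $\rho$ gives $pA_iq=0$. So every invariant subspace is reducing, and $A$ is full.

The map $\Phi$ fixes $\operatorname{End}(A)$ pointwise. If $\Phi(x)=x$, then also $\Phi(x^*)=x^*$, and
$$\sum_i(xA_i-A_ix)^*(xA_i-A_ix)=\Phi(x^*x)-x^*x.$$
Pairing with $\rho$ gives $x\in\operatorname{End}(A)$. So the fixed spaces of $\Phi$ and of its adjoint $\Psi$ both have dimension $\dim\operatorname{End}(A)$. The latter contains $\operatorname{End}(A)\rho$, hence equals it. ∎

Call a tuple $X$ *balanced* if
$$\sum_iX_i^*X_i=\sum_iX_iX_i^*.$$
Call it *harmonic* if its legs are invertible and
$$\sum_i\log(X_i^*X_i)=\sum_i\log(X_iX_i^*).$$
Both conditions are preserved by orthogonal sums, restriction to reducing subspaces, unitary conjugation, and multiplication by a nonzero scalar.

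**Lemma 3.**

1. Every invariant subspace of a balanced or harmonic tuple is reducing.
2. If $X$ is irreducible, there is a positive definite $g$, unique up to a positive scalar, such that $gXg^{-1}$ is balanced. In the Hilbert–Schmidt norm, $\sum_i\|gX_ig^{-1}\|_2^2\le\sum_i\|X_i\|_2^2$.
3. If $X$ is irreducible with invertible legs, there is a positive definite $g$, unique up to a positive scalar, such that $gXg^{-1}$ is harmonic.

*Proof.* (1) Let $p$ be the projection onto an invariant subspace $W$. On $W\oplus W^\perp$ write
$$X_i=\begin{pmatrix}R_i&S_i\\0&*\end{pmatrix}.$$
We have $\operatorname{tr}\big(p(X_iX_i^*-X_i^*X_i)\big)=\|S_i\|_2^2$. If $X$ is balanced, summing over $i$ gives $S_i=0$.

For the harmonic case, let $x$ be positive definite and let $(e_j)$ be an orthonormal eigenbasis of its compression $x_W$ to $W$. Jensen's inequality gives
$$\operatorname{tr}(p\log x)=\sum_j\langle(\log x)e_j,e_j\rangle\le\sum_j\log\langle xe_j,e_j\rangle=\log\det x_W.$$
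By strict concavity, equality forces each $e_j$ to be an eigenvector of $x$, so that $x$ commutes with $p$.

Apply this to $X_i^*X_i$ and to $(X_iX_i^*)^{-1}$. Their compressions are $R_i^*R_i$ and $(R_i^{-1})^*R_i^{-1}$, so
$$\operatorname{tr}(p\log X_i^*X_i)\le\log|\det R_i|^2\le\operatorname{tr}(p\log X_iX_i^*).$$
If $X$ is harmonic, summing over $i$ shows that all these inequalities are equalities. Then $X_i^*X_i$ commutes with $p$. Hence $R_i^*S_i=0$, and so $S_i=0$.

(2) and (3). Take $f(t)=t$ in case (2) and $f(t)=\frac12(\log t)^2$ in case (3). Then $\phi(t)=tf'(t)$ equals $t$ or $\log t$ respectively. We minimise
$$E(Y)=\sum_i\operatorname{tr}f(Y_i^*Y_i)$$
over the tuples $Y$ similar to $X$.

Let $g_kXg_k^{-1}$ be a minimising sequence with $\|g_k\|=1$. The legs are bounded, and in case (3) so are their inverses. Pass to a subsequence along which $g_kXg_k^{-1}\to Y$ and $g_k\to g\ne0$. Then $gX=Yg$, so $\ker g$ is invariant under $X$ and must be zero. Thus $Y=gXg^{-1}$ is a minimiser.

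For self-adjoint $h$, the identity $Y_if'(Y_i^*Y_i)Y_i^*=\phi(Y_iY_i^*)$ gives
$$0=\frac{d}{ds}\Big|_{s=0}E(e^{sh}Ye^{-sh})=2\sum_i\operatorname{tr}\Big(h\big(\phi(Y_iY_i^*)-\phi(Y_i^*Y_i)\big)\Big).$$
So $Y$ is balanced, respectively harmonic. Replacing $g$ by $|g|$ only conjugates $Y$ by a unitary. The norm inequality in (2) is $E(Y)\le E(X)$.

If $g,g'$ are two positive solutions, then $\theta=g'g^{-1}$ is a morphism between irreducible balanced, respectively harmonic, tuples. By (1), Lemma 1 and Schur's lemma, $\theta^*\theta$ is scalar. Hence $g'^2$ is a positive multiple of $g^2$. ∎

Lemma 1 now applies to full P-modules, to balanced tuples, and to harmonic tuples.

## 3. Comparing the normal forms

Call the zero tuple on $\mathbb C$ the *null* tuple. For every irreducible tuple $X$ not isomorphic to it, $K_X$ is invertible, since $\ker K_X=\bigcap_i\ker X_i$ is invariant.

In general $\mathsf P(X)$ is not similar to $X$, so the irreducibility assertions below need proof.

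**Proposition 4.** On a fixed Hilbert space, $\mathsf P$ is a bijection from irreducible non-null balanced tuples, modulo positive scalars, to irreducible P-modules. Its inverse sends $A$ to $A\rho^{1/2}$, where $\rho$ is stationary.

*Proof.* Let $X$ be irreducible, non-null and balanced. Put $A=\mathsf P(X)$ and $\rho=K_X^2$. Then
$$\Psi(\rho)=\sum_iX_iX_i^*=\rho.$$
So $A$ is full, and $\mathcal E=\operatorname{End}(A)$ is a $*$-algebra.

Let $\rho_0$ be the average of $u\rho u^*$ over the unitary group of $\mathcal E$. It is stationary and commutes with $\mathcal E$. By Lemma 2, $\rho=c\rho_0$ for some $c\in\mathcal E$. This $c$ commutes with $\rho_0$, hence with $\rho$, hence with $X=A\rho^{1/2}$. By Schur's lemma, $c$ is scalar.

It follows that all of $\mathcal E$ commutes with $\rho$, and therefore with $X$. So $\mathcal E=\mathbb C$. Since $A$ is full, it is irreducible.

Conversely, let $A$ be irreducible. By Lemma 2, its stationary matrix $\rho$ is unique up to scale. The tuple $X=A\rho^{1/2}$ satisfies
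$$\sum_iX_i^*X_i=\rho=\sum_iX_iX_i^*,\qquad \mathsf P(X)=A.$$
An invariant subspace of $X$ reduces $X$ by Lemma 3. It then reduces $K_X$ and $A$, so it is trivial. Finally, the first paragraph shows that every balanced preimage of $A$ has the form $A\rho^{1/2}$. ∎

We remove the scalar ambiguity by a normalisation that will turn out to respect tensor products. Call $X$ *unimodular* if its legs are invertible and
$$\prod_i|\det(X_i|_W)|=1\quad\text{for every invariant subspace }W.$$
Equivalently, $\prod_i|\det Y_i|=1$ for every composition factor $Y$ of $X$. This property is preserved by similarity and by direct sums. Let $\mathcal H$ be the category of unimodular harmonic tuples.

For irreducible $X\in\mathcal H$, let $g_X$ be the positive definite matrix of determinant one such that $g_XXg_X^{-1}$ is balanced. For general $X\in\mathcal H$, choose an orthogonal decomposition $X=\bigoplus_jX^{(j)}$ into irreducibles and put
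$$g_X=\bigoplus_jg_{X^{(j)}},\qquad \mathsf Q(X)=\mathsf P(g_XXg_X^{-1}).$$

**Proposition 5.** The matrix $g_X$ does not depend on the decomposition, and $\theta g_X=g_Y\theta$ for every morphism $\theta:X\to Y$ in $\mathcal H$. The map $\mathsf Q$ is a bijection from $\mathcal H$ to $\mathscr I$ that preserves underlying Hilbert spaces and orthogonal sums. Moreover,
$$\operatorname{Hom}(\mathsf QX,\mathsf QY)=\operatorname{Hom}(X,Y)\tag{1}$$
as spaces of linear maps.

*Proof.* By Lemma 1, a nonzero morphism between irreducible objects of $\mathcal H$, or of $\mathscr I$, is a scalar multiple of a unitary. For irreducible $X$ and unitary $u$, uniqueness in Lemma 3 gives $g_{uXu^*}=ug_Xu^*$. Therefore $\theta g_X=g_Y\theta$ holds block by block. Applying this to the identity map between two decompositions of $X$ shows that $g_X$ is well defined.

On irreducible objects, $X\mapsto g_XXg_X^{-1}$ is a bijection onto the irreducible unimodular balanced tuples. Its inverse is supplied by Lemma 3(3), since $g_X^{-1}$ is positive. Each irreducible tuple with invertible legs has exactly one unimodular positive multiple. By Proposition 4, $\mathsf Q$ is therefore a bijection on irreducible objects.

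This bijection commutes with unitary conjugation, so $uXu^*=Y$ if and only if $u\,\mathsf Q(X)u^*=\mathsf Q(Y)$. This proves (1) for irreducible objects. The general case follows block by block.

Surjectivity follows by taking orthogonal sums. If $\mathsf QX=\mathsf QY$, then (1) shows that the identity is a morphism $X\to Y$, so $X=Y$. ∎

## 4. The tensor category $\mathscr I$

For a tuple $X$ with invertible legs, let $X^\vee$ be the tuple $\big((X_i^{-1})^{\mathsf t}\big)_i$ on the dual Hilbert space.

**Proposition 6.** If $X,Y\in\mathcal H$, then $X\otimes Y\in\mathcal H$ and $X^\vee\in\mathcal H$.

*Proof.* Put $L_X=\sum_i\log(X_i^*X_i)$. For positive definite $x,y$ we have $\log(x\otimes y)=\log x\otimes1+1\otimes\log y$. Hence
$$L_{X\otimes Y}=L_X\otimes1+1\otimes L_Y.$$
The same formula holds for the sums $\sum_i\log(X_iX_i^*)$, so $X\otimes Y$ is harmonic.

Let $Z$ be any harmonic tuple. By Lemmas 1 and 3, $\operatorname{End}(Z)$ is a $*$-algebra, and its projections are exactly the orthogonal projections onto invariant subspaces. For such a projection $p$, with range $W$,
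$$\operatorname{tr}(pL_Z)=2\sum_i\log|\det(Z_i|_W)|.$$
Projections span $\operatorname{End}(Z)$, so
$$Z\text{ is unimodular}\iff\operatorname{tr}(\theta L_Z)=0\ \text{ for all }\theta\in\operatorname{End}(Z).\tag{2}$$

Now let $\theta\in\operatorname{End}(X\otimes Y)$, with partial traces $\theta_X=(\mathrm{id}\otimes\operatorname{tr})\theta$ and $\theta_Y=(\operatorname{tr}\otimes\mathrm{id})\theta$. Taking partial traces in
$$\theta=(X_i\otimes Y_i)\,\theta\,(X_i\otimes Y_i)^{-1}$$
gives $\theta_X\in\operatorname{End}(X)$ and $\theta_Y\in\operatorname{End}(Y)$. Therefore
$$\operatorname{tr}(\theta L_{X\otimes Y})=\operatorname{tr}(\theta_XL_X)+\operatorname{tr}(\theta_YL_Y)=0.$$
By (2), $X\otimes Y$ is unimodular.

For the dual, we have
$$(X_i^\vee)^*X_i^\vee=\big((X_i^*X_i)^{-1}\big)^{\mathsf t},\qquad X_i^\vee(X_i^\vee)^*=\big((X_iX_i^*)^{-1}\big)^{\mathsf t}.$$
So $X^\vee$ is harmonic. Its irreducible summands are the duals of those of $X$, so it is unimodular. ∎

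**Definition.** For $A,B\in\mathscr I$, put
$$A\circledast B=\mathsf Q\big(\mathsf Q^{-1}A\otimes\mathsf Q^{-1}B\big).$$

**Proof of Theorem A(1).** By Proposition 6, $(\mathcal H,\otimes)$ is a symmetric monoidal category with the constraints of Hilbert spaces. Its unit $(1,\dots,1)$ is irreducible. By Lemma 1, it is semisimple and its morphisms are closed under adjoints, so it is unitary.

The usual evaluation, coevaluation and double-dual maps are morphisms
$$X^\vee\otimes X\to(1,\dots,1),\qquad(1,\dots,1)\to X\otimes X^\vee,\qquad X\to X^{\vee\vee}.$$
So $\mathcal H$ is rigid and pivotal, with quantum dimension $\dim H_X$.

By Proposition 5, $\mathsf Q$ is an isomorphism of categories that changes neither Hilbert spaces nor morphisms. It carries this structure to $(\mathscr I,\circledast,\mathbf 1)$, where $\dim H_A=\dim_PA$. All the definitions are symmetric in the legs. ∎

**Proof of Theorem A(2).** Send $X\in\mathcal H$ to the representation $x_i\mapsto X_i$. This functor is fully faithful and symmetric monoidal, and its values are of the stated kind. Lemma 3(3), applied to each irreducible summand, shows that it is essentially surjective. ∎

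**Proof of Theorem A(3).** The space $\mathrm{Mod}_d$ is the connected real-analytic manifold of isometries $\mathbb C^d\to\mathbb C^{nd}$. Invertibility of the legs is an open condition. So is irreducibility, by compactness of the Grassmannians.

Let $\Delta(A)$ be the determinant of the $d^2$ vectors $A_1^kA_2^l\in M_d(\mathbb C)$, $0\le k,l<d$. Consider the real-analytic function $\Delta(A)\prod_i\det A_i$. Wherever it is nonzero, $A$ is irreducible and lies in $\mathscr I$. It is nonzero at $n^{-1/2}(D,S,1,\dots,1)$, where $D,S$ are the clock and shift matrices. So its zero set is null and nowhere dense. ∎

We can also justify the dimension bound in §1, where $n=2$. The normal matrices form a semialgebraic set of real dimension $d^2+d$. Once $A_1$ is chosen, $A_2$ is determined by a unitary. The group $PU(d)$ acts freely on irreducible modules. So the irreducible classes in $\mathscr M$ have dimension at most
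$$(d^2+d)+d^2-(d^2-1)=d^2+d+1.$$
Those in $\mathscr K$ have dimension at most $3d\le d^2+d+1$.

## 5. Comparison with the original product

**Proof of Theorem B.** (1) An admissible tuple $X$ is balanced, and $K_X$ is invertible. By Lemma 3, $X$ is an orthogonal sum of irreducible admissible tuples $X^{(j)}$. By Proposition 4,
$$\mathsf P(X)=\bigoplus_j\mathsf P(X^{(j)})$$
is an orthogonal decomposition into irreducibles. So $\mathsf P(X)$ is full, and each of its submodules is unitarily equivalent to a partial sum. Closure under direct sums is clear.

Let $X,Y$ be admissible, and put $A=\mathsf P(X)$, $B=\mathsf P(Y)$. The tuple $X\otimes Y$ is admissible. The operators $K=K_X\otimes K_Y$ and $L=K_{X\otimes Y}$ commute, because both lie in the commutative $*$-algebra generated by the $|X_i|\otimes1$ and $1\otimes|Y_j|$. Since $A\otimes B=(X\otimes Y)K^{-1}$, we get
$$K_{A\otimes B}=(K^{-1}L^2K^{-1})^{1/2}=LK^{-1}.$$
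Hence
$$\mathsf P(X)\boxtimes\mathsf P(Y)=\mathsf P(X\otimes Y).\tag{3}$$
This proves that $\mathscr S_0$ and $\mathscr S$ are closed under $\boxtimes$, and that $\dim_P$ is multiplicative.

Morphisms $\theta:A\to A'$ and $\theta':B\to B'$ intertwine adjoints, by Lemmas 1 and 2. So $\theta\otimes\theta'$ intertwines $K_{A\otimes B}$ with $K_{A'\otimes B'}$, and is a morphism $A\boxtimes B\to A'\boxtimes B'$. The map $\mathsf P$ commutes with unitary conjugation. By (3), the associativity, unit and symmetry constraints of Hilbert spaces are therefore morphisms as well.

(2) Let $A=\mathsf P(X)$ and $B=\mathsf P(Y)$ lie in $\mathscr S$. Rescaling the irreducible summands of $X$ by positive numbers changes neither admissibility nor $\mathsf P(X)$. So we may take $X$ and $Y$ unimodular.

Tuples of invertible normal matrices are both harmonic and balanced. Thus $X$, $Y$ and $X\otimes Y$ lie in $\mathcal H$, and $g_X$, $g_Y$ and $g_{X\otimes Y}$ are identity matrices. So $\mathsf Q=\mathsf P$ on these three tuples, and (3) gives $A\circledast B=A\boxtimes B$.

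The tuple $X^\vee$ is admissible, so the dual $\mathsf Q(X^\vee)=\mathsf P(X^\vee)$ lies in $\mathscr S$. The definition of $\mathscr S$ is symmetric in the legs.

(3) Let $A\in\mathscr M$. The operator $|A_2|=(1-A_1^*A_1)^{1/2}$ commutes with $A_1$. So $X=A|A_2|^{-1}$ has a normal first leg and a unitary second leg. It is admissible, with $K_X=|A_2|^{-1}$ and $\mathsf P(X)=A$. This proves both inclusions.

For strictness, take
$$X_1=\begin{pmatrix}0&1&0\\1&0&0\\0&0&2\end{pmatrix},\qquad X_2=\begin{pmatrix}2&0&0\\0&0&1\\0&1&0\end{pmatrix}.$$
This pair is admissible with invertible legs, and $K_X=\operatorname{diag}(\sqrt5,\sqrt2,\sqrt5)$. Neither leg of $\mathsf P(X)\in\mathscr S$ is normal. ∎

**Proof of Theorem A(4).** The case of $\mathscr N$ follows from Theorem B.

For $\mathscr K$, first let $Z\in\mathcal H$ and $|\omega|=1$. Then $g_{\omega Z}=g_Z$ and $\mathsf Q(\omega Z)=\omega\mathsf Q(Z)$. By Proposition 5:

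$(*)$ A unitary $D$ with $DZD^*=\omega Z$ commutes with $g_Z$, and hence with $K_{g_ZZg_Z^{-1}}$.

Both products respect orthogonal sums and unitary conjugation. So it suffices to treat
$$A_ie_k=a_{ik}e_{k+1}\quad(k\in\mathbb Z/r),\qquad B_if_l=b_{il}f_{l+1}\quad(l\in\mathbb Z/s).$$
These modules are full, since the identity matrix is stationary. Put $X=\mathsf Q^{-1}A$ and $Y=\mathsf Q^{-1}B$.

Let $De_k=\omega^ke_k$, where $\omega$ is a primitive $r$-th root of unity. Then $DAD^*=\omega A$, so $DXD^*=\omega X$. As $D$ has simple spectrum, $(*)$ shows that $A$ is obtained from $X$ by multiplying on both sides by positive diagonal matrices. Thus $X_ie_k=t_ka_{ik}e_{k+1}$, with $t_k>0$ independent of $i$. The same holds for $Y$, using the analogous matrix $D'$.

Apply $(*)$ to $X\otimes Y$ with $D\otimes1$ and with $1\otimes D'$. Their joint spectrum is simple, so
$$(A\circledast B)_i(e_k\otimes f_l)=t_{kl}\,a_{ik}b_{il}\;e_{k+1}\otimes f_{l+1}$$
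for some $t_{kl}>0$. The Pythagorean identity forces $t_{kl}=\big(\sum_i|a_{ik}b_{il}|^2\big)^{-1/2}$. This is the formula for $A\boxtimes B$. ∎

**Proof of Corollary D.** A member of $\mathscr I$ has no nonzero submodule with a zero leg. By (R1) and (R2), all the functors concerned are therefore equivalences onto their full images. We transport the structures of Theorems A and B along them.

The dilation space is the closure of the increasing union of the spaces $\bigoplus_{|w|=k}s_wH_A$, where $s_w$ runs over words in the generators of $\mathcal O_n$. On these, $\Pi(\theta)s_w\xi=s_w\theta\xi$. Hence $\Pi(\theta^*)=\Pi(\theta)^*$, and the transported structure is unitary. ∎

## 6. The fusion ring: proof of Theorem C

### Construction and part (1)

Let $\mathcal G$ be the Grothendieck ring of all tuples under $\otimes$. It is commutative, and the similarity classes of irreducible tuples form a basis. The class $\langle X\rangle$ of a tuple is the sum of the classes of its composition factors.

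Define an additive map $\pi:\mathcal G\to\mathcal R$ on this basis. The null class $\langle0\rangle$ goes to zero. Any other irreducible class $\langle X\rangle$ goes to $[\mathsf P(X')]$, where $X'$ is balanced and similar to $X$.

By Lemmas 1 and 3 and Proposition 4, $\pi$ is well defined and surjective. Its kernel is spanned by $\langle0\rangle$ and the differences $\langle tX\rangle-\langle X\rangle$ with $t>0$. This kernel is an ideal, because
$$\langle0\rangle\langle Y\rangle=(\dim H_Y)\langle0\rangle,\qquad(tX)\otimes Y=t(X\otimes Y).$$
Give $\mathcal R$ the quotient ring structure. Its structure constants are nonnegative, and its unit is $[\mathbf 1]$.

Decomposing into irreducibles shows that
$$\pi\langle X\rangle=[\mathsf P(X)]\quad\text{if $X$ is balanced and $K_X$ is invertible.}\tag{4}$$
In particular, $\pi\langle X\rangle=[\mathsf QX]$ for $X\in\mathcal H$. This gives part (1) for $\circledast$. Equations (3) and (4) give it for $\boxtimes$.

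Below we use the standard fact that $\langle X\rangle$ determines, and is determined by, the traces of all words in the legs of $X$, including the empty word.

### Part (2)

Let $X=A\rho_A^{1/2}$ and $Y=B\rho_B^{1/2}$, where the stationary matrices have trace one. The last leg of $X\otimes Y$ is invertible, hence so is the last leg of each composition factor. No factor is null, which proves the first assertion.

Suppose $(A^k,B^k)\to(A,B)$ through irreducible members of $\mathscr I_0$. Every limit point of $\rho_{A^k}$ is a fixed point of trace one of the map $\Psi$ of $A$. By Lemma 2 it equals $\rho_A$. Thus $X^k\to X$, and likewise $Y^k\to Y$.

Put $X^k\otimes Y^k$ in block triangular form, in an orthonormal basis, with irreducible diagonal blocks. Delete the off-diagonal blocks, and balance each diagonal block by Lemma 3(2). This gives a balanced tuple $Z^k$ with $\langle Z^k\rangle=\langle X^k\otimes Y^k\rangle$. Neither step increases the Hilbert–Schmidt norm, so $(Z^k)$ is bounded.

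Any limit point $Z$ is balanced and has the same traces of words as $X\otimes Y$. Hence $\langle Z\rangle=\langle X\otimes Y\rangle$. In particular, $Z_n$ is invertible, so $\mathsf P$ is continuous at $Z$. By (4),
$$[\mathsf P(Z^k)]=[A^k][B^k],\qquad[\mathsf P(Z)]=[A][B].$$
Thus every subsequence of $[A^k][B^k]$ has a further subsequence converging to $[A][B]$. This proves continuity. Uniqueness follows from Theorem A(3), since $\mathrm{Mod}_{de}/U(de)$ is Hausdorff.

### Part (3)

The unit of $\mathscr C$ has class $[\mathbf 1]$, so we may take it to be $\mathbf 1$. The construction of $\mathcal R$ also shows:

$(**)$ If the $i$-th leg of $A$ is zero, then so is the $i$-th leg of every constituent of $[A][B]$.

Let $A\in\mathscr C$ be irreducible of dimension $d$, and let $X=A\rho_A^{1/2}$. By multiplicativity, $\pi\langle X^{\otimes d}\rangle=[A]^d$ has dimension $d^d$. So $X^{\otimes d}$ has no null composition factor.

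The alternating tensors form a one-dimensional submodule $(\det X_1,\dots,\det X_n)$ of $X^{\otimes d}$. It is therefore not null, and
$$\delta=\mathsf P(\det X_1,\dots,\det X_n)$$
is a summand of $A^{\odot d}$. Thus $\delta\in\mathscr C$.

Suppose $A_i$ is singular. Then $\delta_i=0$, and $(**)$ gives $\operatorname{Hom}(\mathbf 1,\delta\odot B)=0$ for all $B\in\mathscr C$. So $\delta$ has no dual, contradicting rigidity. Hence $A\in\mathscr I$.

### Part (4)

Let $X=(E,R,\dots,R)$, where
$$E=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
These matrices have no common eigenvector. So $\pi\langle X\rangle=[M]$ for an irreducible two-dimensional $M\in\mathscr I_0$.

The matrix $E$ has rank one, and $\operatorname{tr}(ER^k)=\pm1$ for all $k$. Hence every word containing $E$ has trace $\pm1$. Also $(\operatorname{tr}R^k)^2=2+2(-1)^k$. Comparing traces of words gives
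$$\langle X\rangle^2=\langle(1,1,\dots,1)\rangle+\langle(0,1,\dots,1)\rangle+2\langle(0,-1,\dots,-1)\rangle.$$

Suppose $M\in\mathscr C$. Then $M\odot M\cong\mathbf 1\oplus Z$, where $Z$ has dimension three and zero first leg. We suppress the associativity and unit constraints. Choose morphisms $c:\mathbf 1\to M\odot M$ and $e:M\odot M\to\mathbf 1$ with $ec=\mathrm{id}$.

By $(**)$, the module $M^{\odot3}\cong M\oplus(Z\odot M)$ contains $M$ exactly once. The morphism $1_M\odot c:M\to M^{\odot3}$ is split injective, and $e\odot1_M:M^{\odot3}\to M$ is split surjective. By semisimplicity,
$$(e\odot1_M)(1_M\odot c)=\lambda1_M\quad\text{with }\lambda\neq0.$$

For $\theta:M\odot N\to N'$, put $\theta^\sharp=(1_M\odot\theta)(c\odot1_N):N\to M\odot N'$. The interchange law gives
$$(e\odot1_{N'})(1_M\odot\theta^\sharp)=\lambda\theta.$$
So $\theta\mapsto\theta^\sharp$ is injective. Applying it twice, we obtain
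$$0\ne\operatorname{Hom}(M\odot M,Z)\hookrightarrow\operatorname{Hom}(M,M\odot Z)\hookrightarrow\operatorname{Hom}(\mathbf 1,M\odot M\odot Z).$$
The last space is zero by $(**)$. This contradiction completes the proof of Theorem C. ∎

## 7. Two examples

Take $n=2$.

**Example 1 (Clebsch–Gordan rules).** Let
$$X_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad X_2=X_1^*.$$
The two legs of $\operatorname{Sym}^kX$ are adjoint to each other and have determinant one, so this tuple is balanced and harmonic. It is irreducible, because $X_1,X_2$ generate the Zariski dense subgroup $SL_2(\mathbb Z)$ of $SL_2(\mathbb C)$. Hence $A^{(k)}=\mathsf P(\operatorname{Sym}^kX)$ is irreducible of dimension $k+1$, and
$$A^{(k)}\circledast A^{(l)}\cong\bigoplus_{j=0}^{\min(k,l)}A^{(k+l-2j)}.$$
The corresponding irreducible representations of $F,T,V,\mathcal O_2$ obey the same rules. For $k\ge1$, the matrix $\operatorname{Sym}^kX_1$ is not normal. By Proposition 4, $A^{(k)}$ then lies outside $\mathscr S_0$, and so outside $\mathscr M$.

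**Example 2 ($\mathscr I$ is not closed under $\boxtimes$).** This is a variant of [BW2, Example 2.19]. Consider the P-module
$$C_1=\frac12\begin{pmatrix}\sqrt2&1\\0&1\end{pmatrix},\qquad C_2=\frac12\begin{pmatrix}\sqrt2&-1\\0&1\end{pmatrix}.$$
The matrix $C_2^{-1}C_1$ is unipotent and is not the identity. So $\mathbb Ce_1$ is the only invariant line, and $C$ is not full.

Choose distinct $s,t>0$ with $s^2+t^2=1$, and put
$$B=(s,t)\boxtimes C=(sC_1K^{-1},\,tC_2K^{-1}),\qquad K^2=s^2C_1^*C_1+t^2C_2^*C_2.$$
The only eigenline of $B_2^{-1}B_1$ is $\mathbb CKe_1$, and $B_1$ maps it onto $\mathbb Ce_1$. These two lines differ, since $K^2$ is not diagonal. So $B$ is irreducible and lies in $\mathscr I$. But $(t,s)\boxtimes B=C$ is not full.
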